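\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}

\title{Simple and Truthful Secretary Mechanisms\\ for Interdependent Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sale of one item to agents who arrive in random order and whose values depend on each other's private signals. The seller must accept or reject each agent on arrival, and wants to maximize the value of the winner while giving agents the incentive to report their signals truthfully.

This secretary problem was introduced by Mauras, Mohan and Reiffenh\"auser in 2024. For valuations that are submodular over signals they gave a $4$-competitive algorithm that ignores incentives and a $4e$-competitive truthful mechanism. We show that incentives have a real cost, and that it is much smaller than this gap suggests. We give a universally truthful posted-price mechanism that improves the ratio from $4e\approx10.87$ to $56/9\approx 6.22$. We also prove that no truthful mechanism has ratio below $24/(1+2e^{-1/2})^2>4.9$, even for separable valuations, so truthful mechanisms are strictly weaker than online algorithms. For posted prices the lower bound rises to $2e\approx5.44$, which is within $15\%$ of our guarantee.
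\end{abstract}

\section{Introduction}

We study the \emph{secretary problem with interdependent values}. Each agent holds a private signal about an item, such as a survey of an oil field, and her value for the item depends on the signals of all agents. Agents arrive one at a time, so the seller learns about the item and about the buyers together. An agent's report can therefore reveal that the item is worth much more to somebody else. A good online algorithm would then pass her over, but a truthful mechanism may not punish her for this report.

Mauras, Mohan and Reiffenh\"auser \cite{MMR24} gave the first constant guarantees for this problem. For valuations that are submodular over signals, their truthful mechanism is a factor $e$ worse than their algorithm. The same two ratios, $4$ and $4e$, appear in the later work on multiple items \cite{FMMR25}. This leaves two questions. Can a truthful mechanism beat $4e$? Can it match the ratio $4$ of the algorithm? We answer the first question positively and the second negatively.

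\paragraph{Our Model}
There is one item and a set $N$ of $n$ agents. Agent $i$ has a private signal $s_i\ge0$ and a valuation $v_i(s_1,\dots,s_n)\ge 0$ that is non-decreasing in every signal. An adversary chooses the signals and the valuations, and the agents arrive in uniformly random order. As in the classical secretary problem, the seller knows only $n$ in advance. When an agent arrives, the seller observes her valuation function and she reports her signal. The seller then either selects her or rejects her for good.

For $S\subseteq N$, let $v_i(S)$ be the value of $v_i$ when all signals outside $S$ are set to $0$. A \emph{farsighted} agent $j$ values the item at $v_j(N)$. A \emph{myopic} agent values it at her \emph{current value} $v_j(A\cup\{j\})$, where $A$ is the set of earlier agents. Unless stated otherwise, agents are farsighted. The benchmark is $\opt=\max_i v_i(N)$. A mechanism is $\rho$-competitive if, for every $n$ and every instance, the expected value of the selected agent is at least $\opt/\rho$.

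\paragraph{Our Contribution}
Table~\ref{tab:results} summarizes our results. A \emph{posted-price} mechanism computes a price from the earlier arrivals and its own coins, and selects the next agent if and only if her current value exceeds this price.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Truthful, upper bound & Truthful, lower bound & Posted price, lower bound\\
\hline
Previous work & $4e\approx10.87$ & $e\approx2.72$ & $e\approx 2.72$\\
\hline
Our results & $56/9\approx6.22$ & $4.90$ & $2e\approx5.44$\\
\hline
\end{tabular}
\caption{\small Competitive ratios for valuations that are submodular over signals. The bound $e$ comes from the classical secretary problem. Without incentives, ratio $4$ is achievable \cite{MMR24}.}
\label{tab:results}
\end{table}

\begin{itemize}
\item In Section~\ref{sec:mech} we give the posted-price mechanism \textsc{Noisy-Price}. It is universally truthful and $56/9$-competitive for every $n$, and it uses $O(n)$ value queries per arrival. The guarantee holds for all self-bounding valuations, a class that contains the valuations that are submodular or XOS over signals. It also holds for myopic agents, and for them the mechanism stays truthful when the valuation functions are private too.
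\item In Section~\ref{sec:lower} we prove that every truthful mechanism has ratio at least $24/(1+2e^{-1/2})^2>4.9$. The bound applies to mechanisms that are only truthful in expectation, and to separable valuations. It shows that no truthful mechanism can match the $4$-competitive algorithm.
\item In Section~\ref{sec:posted} we use the same instances to show that no posted-price mechanism has ratio below $2e$.
\end{itemize}

We do not determine the optimal truthful ratio, which now lies between $4.90$ and $6.23$. Our lower bounds are for farsighted agents, and they use the fact that valuations are not known before arrival.

\paragraph{Related Work}
The interdependent values model is due to Milgrom and Weber \cite{MW82}. Eden, Feldman, Fiat, Goldner and Karlin \cite{EFFGK19} introduced submodularity over signals. They gave an offline truthful $4$-approximation and a lower bound of $2$. The offline problem was studied further by Amer and Talgam-Cohen \cite{AT21}, by Lu, Sun and Zhou \cite{LSZ22}, and recently by Feldman \cite{Fel26}.

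The closest work to ours is \cite{MMR24}, which introduced the online problem and the distinction between myopic and farsighted agents. Its $4e$ guarantee also covers valuations that are only subadditive over signals, and ours does not. Feldman, Mauras, Mohan and Reiffenh\"auser \cite{FMMR25} extended these results to multiple items. They obtain ratio $4$ for valuations that are XOS over signals, and a truthful $4e$-competitive mechanism for matching with separable valuations.

We use several known ideas. Comparing an agent with the values that her competitors would have without her signal is central to the work on private valuation functions \cite{EGZ22,EFGMM23,EFMM24}. Self-bounding valuations were used in \cite{EFGMM23}. Our randomized comparison is a close relative of the offline eating mechanism of Eden, Feldman, Mauras and Mohan \cite{EFMM24}, and Lemma~\ref{lem:two} plays the role of their feasibility bound. Exposing a random order backwards, as in Lemma~\ref{lem:survive}, is the technique of Kesselheim, Radke, T\"onnis and V\"ocking \cite{KRTV13}. Bounding secretary mechanisms by linear programming duality goes back to Buchbinder, Jain and Singh \cite{BJS14}.

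\section{Preliminaries}

We write $S+j$ and $S-j$ for adding and removing an agent. A valuation is \emph{submodular over signals} (SOS) if the gain from raising one signal is non-increasing in the other signals. It is \emph{separable} if it is a sum of non-decreasing functions of single signals. It is \emph{self-bounding} if, for every signal profile and every $S\subseteq N$,
\begin{equation}\label{eq:sb}
\sum_{j\in S}\bigl(v_i(S)-v_i(S-j)\bigr)\le v_i(S).
\end{equation}
Separable valuations are SOS. SOS valuations are self-bounding: if the signals of $S$ are added one at a time, the marginal value of $j$ is at least $v_i(S)-v_i(S-j)$, and these marginal values sum to at most $v_i(S)$.

We need the following standard fact, which we prove for completeness.

\begin{lemma}\label{lem:sample}
Let $v_i$ be self-bounding, and let $A$ contain each agent of $N-i$ independently with probability $t\in(0,1]$. Then $\E[v_i(A+i)]\ge t\,v_i(N)$.
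\end{lemma}
\begin{proof}
The function $F(t)=\E[v_i(A+i)]$ is a polynomial in $t$. Differentiating and using \eqref{eq:sb} gives
\[
tF'(t)=\E\Bigl[\sum_{j\in A}\bigl(v_i(A+i)-v_i(A+i-j)\bigr)\Bigr]\le F(t).
\]
So $F(t)/t$ is non-increasing, and $F(1)=v_i(N)$.
\end{proof}

A mechanism is \emph{truthful} if, for every arrival order and whenever the other agents report truthfully, a truthful report maximizes an agent's expected value minus payment and makes it non-negative. It is \emph{universally truthful} if this holds for every outcome of its coins. The value of a farsighted winner depends on later signals, so these are still reported and she pays at the end. An allocation rule is \emph{monotone} if, for every order and all reports of the others, an agent's probability of being selected is non-decreasing in her signal. We use the usual characterization (see \cite{RT16}).

\begin{theorem}\label{thm:char}
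Suppose that agents are farsighted.
\begin{enumerate}
\item A deterministic monotone rule is truthful if the winner $j$ pays the infimum of $v_j(z,s_{-j})$ over all reports $z$ with which she wins.
\item If $v_j$ is strictly increasing in $s_j$, then in every truthful mechanism the probability of selecting $j$ is non-decreasing in $s_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first part the payment does not depend on which winning report is used. It is at most the value of every winning signal and at least the value of every losing signal. For the second part, let $q(z)$ be the probability of selecting $j$ on report $z$. Adding the incentive constraints for two signals $z<z'$ gives $(q(z')-q(z))(v_j(z',s_{-j})-v_j(z,s_{-j}))\ge0$.
\end{proof}

\section{A Parameterized Posted-Price Mechanism}\label{sec:mech}

The natural price for an arriving agent is the highest value among the earlier agents. To be truthful, we compute these values without the arriving agent's signal. This alone does not work: if all agents have a common value and each signal raises it slightly, then every arrival beats the price, and the item is sold far too early. We therefore multiply every value by independent random noise. The parameter $\tau$ is the expected fraction of agents that we only observe.

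\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
\textsc{Noisy-Price}$(\tau)$
\begin{enumerate}
\item Draw $M\sim\mathrm{Bin}(n,\tau)$ and reject the first $M$ agents.
\item For each later agent $j$, with $A$ the set of earlier agents:
\begin{enumerate}
\item Draw fresh independent $U_l$, uniform on $(0,1)$, for all $l\in A+j$.
\item Let $p=\max_{l\in A}U_l\,v_l(A)/U_j$, with $p=0$ if $A=\emptyset$.
\item If $v_j(A+j)>p$, select $j$ and stop.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:mon}
For every $\tau$ and every outcome of the coins, \textsc{Noisy-Price}$(\tau)$ is monotone.
\end{lemma}
\begin{proof}
The report of $j$ affects neither whether she is reached nor her price, and $v_j(A+j)$ is non-decreasing in $s_j$.
\end{proof}

\subsection{The Probability of Stopping}

Fix a set $S$ and multipliers $(U_l)_{l\in S}$. We say that $j\in S$ \emph{passes in $S$} if
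\[
U_j\,v_j(S)>\max_{l\in S-j}U_l\,v_l(S-j),
\]
where an empty maximum is $0$. This is the test that $j$ faces if she is the last agent of $S$ to arrive. Let $x_j(S)$ be the probability that she passes.

Call $\sigma_l=U_l\,v_l(S)$ the \emph{score} of $l$. If some agent of $S$ has positive value, then almost surely there is a unique agent of highest score, whom we call the \emph{leader}. The leader always passes. The next lemma shows that, in expectation, at most one other agent does.

\begin{lemma}\label{lem:two}
For self-bounding valuations and every set $S$, we have $\sum_{j\in S}x_j(S)\le2$.
\end{lemma}
\begin{proof}
An agent with $v_j(S)=0$ never passes, so we may assume that a leader exists. Condition on the leader being $l$ and having score $\sigma>0$. For $j\ne l$, let
\[
d_j=1-\frac{v_l(S-j)}{v_l(S)}.
\]
By \eqref{eq:sb}, $\sum_{j\ne l}d_j\le1$.

Consider $j\ne l$ with $v_j(S)>0$. Under our conditioning, $\sigma_j$ is uniform on $(0,h)$, where $h=\min\{v_j(S),\sigma\}$. In order to pass, $j$ needs $\sigma_j>U_l\,v_l(S-j)=(1-d_j)\sigma$. Since $\sigma\ge h$, this has probability at most $d_j$. So the expected number of passing agents other than $l$ is at most $1$.
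\end{proof}

For the analysis, give every agent an independent arrival time, uniform on $(0,1)$. Let the agents arrive in order of time, and let $M$ be the number of times below $\tau$. This produces the correct joint distribution of $M$ and the order.

\begin{lemma}\label{lem:survive}
Condition on agent $j$ arriving at time $t>\tau$ and on the set $A$ of earlier agents. The probability that no agent of $A$ is selected is at least $(\tau/t)^2$.
\end{lemma}
\begin{proof}
Let $k=|A|$. Under the conditioning, the order of $A$ is uniform and independent of $M$, and $M\sim\mathrm{Bin}(k,\tau/t)$. If $k\le1$, then $M=k$ with probability at least $\tau/t$, and we are done. So let $k\ge 2$ and fix $M\ge2$.

Draw multipliers for every step, including the steps after the mechanism stops. Let $A_r$ be the set of the first $r$ agents. Expose the steps in the order $r=k,k-1,\dots,M+1$. When we come to step $r$, the set $A_r$ is known, the $r$-th agent is uniform in $A_r$, and the multipliers of this step are fresh. By Lemma~\ref{lem:two}, she passes with conditional probability at most $2/r$. Hence nobody passes with probability at least
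\[
\prod_{r=M+1}^{k}\Bigl(1-\frac2r\Bigr)=\frac{M(M-1)}{k(k-1)}.
\]
The right-hand side is also a valid lower bound when $M\le1$, as it is then $0$. Its expectation over $M$ is $(\tau/t)^2$.
\end{proof}

\subsection{The Value of the Selected Agent}

Let $W(S)=\sum_{j\in S}x_j(S)\,v_j(S)$. Noise is costly because a competitor of moderate value can overtake the best agent. However, the same competitor also contributes when the best agent has not arrived yet. The next lemma offsets these two effects.

\begin{lemma}\label{lem:value}
For every agent $i$, every $A\subseteq N-i$ and every $t\in(0,1]$,
\[
t\,W(A+i)+(1-t)\,W(A)\ge\Bigl(1-\frac1{4t}\Bigr)v_i(A+i).
\]
\end{lemma}
\begin{proof}
Let $v=v_i(A+i)$, and assume $v>0$, as otherwise there is nothing to prove. Let $X=\max_{l\in A}U_l\,v_l(A)$. If $X>0$, then the leader of $A$ passes in $A$, and her value is at least her score $X$. So $W(A)\ge\E[X]$.

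Now consider the set $A+i$, and fix the multipliers of $A$. If $U_iv>X$, then $i$ passes and contributes $v$. If $U_iv<X$, then the leader of $A+i$ belongs to $A$ and has score at least $X$, because adding the signal of $i$ only raises scores. This leader passes and contributes at least $X$. Therefore $W(A+i)\ge\E[f(X)]$, where
\[
f(X)=\begin{cases}v-X+X^2/v&\text{if }X\le v,\\ X&\text{if }X>v.\end{cases}
\]
If $X>v$, then $tf(X)+(1-t)X>v$. Otherwise, with $y=X/v$,
\[
tf(X)+(1-t)X=v\bigl(t-(2t-1)y+ty^2\bigr)\ge v\Bigl(t-\frac{(2t-1)^2}{4t}\Bigr)=v\Bigl(1-\frac1{4t}\Bigr).
\]
Taking expectations completes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
For self-bounding valuations and every $\tau\in[1/4,1)$, the expected current value of the agent selected by \textsc{Noisy-Price}$(\tau)$ is at least
\[
\Bigl(\tau-\frac{7\tau^2}{8}-\frac18\Bigr)\opt.
\]
\end{theorem}
\begin{proof}
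Let $S_t$ contain each agent independently with probability $t$. Given that $j$ arrives at time $t$, the set of earlier agents is distributed as $S_t-j$. Her multipliers are independent of the past. So by Lemma~\ref{lem:survive}, the expected current value of the selected agent is at least
\[
\int_\tau^1\frac{\tau^2}{t^2}\sum_{j\in N}\E\bigl[x_j(S_t)\,v_j(S_t)\bigm|j\in S_t\bigr]\,dt
=\int_\tau^1\frac{\tau^2}{t^3}\,\E[W(S_t)]\,dt.
\]
Let $i$ be an agent with $v_i(N)=\opt$, and let $A=S_t-i$. For $t\ge1/4$, Lemmas~\ref{lem:value} and~\ref{lem:sample} give
\[
\E[W(S_t)]=\E\bigl[tW(A+i)+(1-t)W(A)\bigr]\ge\Bigl(1-\frac1{4t}\Bigr)t\cdot\opt=\Bigl(t-\frac14\Bigr)\opt.
\]
Finally, $\int_\tau^1\tau^2t^{-3}(t-\frac14)\,dt=\tau-\frac78\tau^2-\frac18$.
\end{proof}

An agent's final value is at least her current value, and the bound is maximized at $\tau=4/7$. Together with Lemma~\ref{lem:mon} this gives our main positive result.

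\begin{corollary}
For self-bounding valuations, and in particular for SOS valuations, \textsc{Noisy-Price}$(4/7)$ is universally truthful and $56/9$-competitive, for both farsighted and myopic agents.
\end{corollary}

A farsighted winner is charged the threshold payment of Theorem~\ref{thm:char}. A myopic winner simply pays $p$ on arrival. This price depends on nothing that she reports, so a myopic agent cannot gain by misreporting her valuation function either.

For comparison, the algorithm of \cite{MMR24} can be analyzed in the same way. After time $1/2$, select $j$ if she has the highest value in $A+j$, with all values evaluated on $A+j$ and ties broken consistently. Exactly one agent passes in each set, so the bound of Lemma~\ref{lem:survive} becomes $1/(2t)$. Also $\E[W(S_t)]\ge t^2\opt$ by Lemma~\ref{lem:sample}. The expected value is thus at least $\int_{1/2}^1\frac1{2t^2}\,t^2\,dt\cdot\opt=\opt/4$. This rule is not monotone, and we show next that no monotone rule does as well.

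\section{A $4.9$ Lower Bound for Truthful Mechanisms}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If a truthful mechanism is $\rho$-competitive for separable valuations, then
\[
\rho\ge\frac{24}{(1+2e^{-1/2})^2}>4.9.
\]
\end{theorem}

Our instances have two kinds of valuable agents. A \emph{source} has a fixed value of her own, and a high signal from her creates much larger values for a group of \emph{followers}. A source with signal $0$ may be the best agent, so the mechanism has to select sources. By monotonicity it then also selects them when their signal is high, although this is useless. Both kinds of agents set new records at rate $1/t$, so the mechanism has twice as many occasions to stop too early as an algorithm has.

\subsection{The Instances}

Fix a large integer $R$ and let $K=R^2$. Signals lie in $\{0,1,\dots,R^2\}$, and we call the positive ones \emph{levels}. For $m\in\{1,\dots,R\}$, \emph{block} $m$ consists of the levels $(m-1)R+1,\dots,mR$. Let
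\[
w(\ell,r)=K^{(R+1)\ell+r}\quad(0\le r\le R),\qquad C_m=w\bigl((m-1)R+1,0\bigr).
\]
The numbers $w(\ell,r)$ grow by a factor $K$ at each step of the lexicographic order. An agent $j$ has one of three types:
\begin{itemize}
\item \emph{Source $m$} has $v_j(s)=s_j+C_m$.
\item \emph{Follower $(\ell,r)$} has $v_j(s)=s_j+w(\ell,r)\cdot|\{k\ne j:s_k\ge\ell\}|$, and her signal is $0$.
\item A \emph{dummy} has $v_j(s)=s_j$, and her signal is $0$.
\end{itemize}
These valuations are separable, strictly increasing in the agent's own signal, and symmetric in the other signals.

For each block $m$, draw a level $\ell_m$ uniformly from that block. For each level $\ell$, draw $r_\ell$ uniformly from $\{1,\dots,R\}$. All draws are independent. For $0\le m\le R$, the random instance $I_m$ consists of
\begin{itemize}
\item the followers $(\ell,r)$ for all levels $\ell$ and all $1\le r\le r_\ell$,
\item the sources $1,\dots,m$, with signals $\ell_1,\dots,\ell_m$, and
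\item enough dummies to make a total of $n=R(R^3+R)^2$ agents.
\end{itemize}
For $m\ge1$, the instance $I_m^0$ is $I_m$ with the signal of source $m$ lowered to $0$.

For $m\ge1$, the best agent in $I_m^0$ is source $m$, and the best agent in $I_m$ is the follower $(\ell_m,r_{\ell_m})$, whom we call the \emph{top follower}. At most $R$ signals are positive, so in both instances every other agent has value at most $(R/K)\,\opt=\opt/R$. Hence a $\rho$-competitive mechanism selects the best agent with probability at least $1/\rho-1/R$.

We run the mechanism in continuous time. Give each source and follower an independent uniform time in $(0,1)$. Present an agent with time $t$ in position $\lceil tn\rceil$, fill the empty positions with dummies as time passes, and assign the names $1,\dots,n$ to the positions uniformly at random. If an agent falls into an occupied position, halt without selecting her. There are at most $R^3+R$ sources and followers, so such a collision has probability at most $1/R$. Conditioned on no collision, the mechanism sees a uniformly random order. So the best agent is selected with probability at least $1/\rho-2/R$.

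We say that the process is \emph{running} at time $t$ if it has neither halted nor selected anybody before $t$. We will repeatedly use the following fact: \emph{the run up to time $t$ depends only on the sources and followers who have arrived by then, and on independent coins.}

\subsection{Constraints on the Mechanism}

We define three probabilities in the instance $I_m$. They are taken over the random instance, the times and the coins.
\begin{itemize}
\item $G_m(t)$ is the probability that the process is running at time $t$.
\item $a_m(t)$ is the probability that source $m$ is selected, given that she arrives at time $t$.
\item $b_m(t)$ is the probability that source $m$ arrives before $t$ and the top follower is selected, given that the top follower arrives at time $t$.
\end{itemize}
Let $G$, $a$ and $b$ be their averages over $m=1,\dots,R$. The first lemma is the only place where we use truthfulness.

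\begin{lemma}\label{lem:success}
For every $\rho$-competitive mechanism, $\int_0^1b(t)\,dt\ge1/\rho-3/R$. If the mechanism is truthful, then also $\int_0^1a(t)\,dt\ge1/\rho-2/R$.
\end{lemma}
\begin{proof}
In $I_m$, the run before source $m$ arrives is independent of $\ell_m$. So a follower selected during this part of the run has level $\ell_m$ with probability at most $1/R$. The top follower is selected with probability at least $1/\rho-2/R$, which gives $\int_0^1 b_m\ge1/\rho-3/R$.

In $I_m^0$, source $m$ is selected with probability at least $1/\rho-2/R$. The instance $I_m$ differs only in her own signal, which is higher. By Theorem~\ref{thm:char}, she is selected there with at least the same probability. This gives $\int_0^1a_m\ge1/\rho-2/R$.
\end{proof}

\begin{lemma}\label{lem:caps}
For every $t$, we have $a(t)\le G(t)+1/R$ and $b(t)\le t\,G(t)+2/R$.
\end{lemma}
\begin{proof}
If source $m$ arrives at time $t$ or later, then the run of $I_m$ before $t$ is a run of $I_{m-1}$. So $a_m(t)\le G_{m-1}(t)$, and averaging over $m$ gives the first inequality. For the same reason, the probability that source $m$ arrives before $t$ and the process is running at $t$ equals
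\[
H_m(t)=G_m(t)-(1-t)\,G_{m-1}(t).
\]
Given that the top follower arrives at time $t$, the run before $t$ is a run of $I_m$ without her. Removing her makes $r_{\ell_m}$ uniform on $\{0,\dots,R-1\}$ instead of $\{1,\dots,R\}$, which changes any probability by at most $1/R$. So $b_m(t)\le H_m(t)+1/R$. The average of $H_m(t)$ over $m$ is at most $t\,G(t)+1/R$.
\end{proof}

The next lemma says that a mechanism which selects the best agent must also select the earlier records that look like her.

\begin{lemma}\label{lem:hazard}
For all $0<\delta\le t\le1$,
\[
G(t)\le1-\int_\delta^t\Bigl(\frac{a(u)}u+\frac{b(u)}{u^2}\Bigr)du+\frac2{R\delta^2}.
\]
\end{lemma}
\begin{proof}
If $y_1,\dots,y_R\in[0,B]$ have average $\bar y$ and $u\in(0,1)$, then
\begin{equation}\label{eq:avg}
\frac1R\sum_{1\le k\le m\le R}(1-u)^{m-k}y_k=\frac1R\sum_{k=1}^Ry_k\,\frac{1-(1-u)^{R-k+1}}{u}\ge\frac{\bar y}u-\frac B{Ru^2}.
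\end{equation}
Let $b_{k,r}(u)$ be the probability $b_k(u)$ conditioned on $r_{\ell_k}=r$, and define
\[
c_k(u)=\frac1R\sum_{1\le r\le r'\le R}(1-u)^{r'-r}\,b_{k,r}(u).
\]
Then $c_k(u)\le1/u$, and \eqref{eq:avg} gives $c_k(u)\ge b_k(u)/u-1/(Ru^2)$.

Consider the following disjoint events in $I_m$, for $1\le k\le m$ and $1\le r\le R$.
\begin{itemize}
\item Source $k$ is selected at a time $u<t$, and the sources $k+1,\dots,m$ arrive after $u$. Up to time $u$ this is a run of $I_k$. So the event has probability $\int_0^t(1-u)^{m-k}a_k(u)\,du$.
\item Follower $(\ell_k,r)$ is selected at a time $u<t$, source $k$ arrives before $u$, and the sources $k+1,\dots,m$ and all followers $(\ell_k,r'')$ with $r''>r$ arrive after $u$. Up to time $u$ this is a run of $I_k$ with $r_{\ell_k}=r$. So, given $r_{\ell_k}=r'\ge r$, the event has probability $\int_0^t(1-u)^{m-k}(1-u)^{r'-r}b_{k,r}(u)\,du$.
\end{itemize}
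In each of these events the process is not running at time $t$. Summing over $k$ and $r$, and averaging over $r'$, we get
\[
1-G_m(t)\ge\int_\delta^t\sum_{k=1}^m(1-u)^{m-k}\bigl(a_k(u)+c_k(u)\bigr)\,du.
\]
Now average over $m$ and apply \eqref{eq:avg} with $B=2/u$. This gives
\[
1-G(t)\ge\int_\delta^t\Bigl(\frac{a(u)}u+\frac{b(u)}{u^2}-\frac3{Ru^3}\Bigr)du,
\]
and the last term integrates to at most $2/(R\delta^2)$.
\end{proof}

To combine these constraints, let $\delta=R^{-1/4}$, $\eta=4/(R\delta^2)$ and $\beta(t)=b(t)/t$, and define
\[
g(t)=1+\eta-\int_\delta^t\frac{a(u)+\beta(u)}{u}\,du.
\]
Lemma~\ref{lem:hazard} says that $G(t)\le g(t)-\eta/2$. So by Lemma~\ref{lem:caps},
\begin{equation}\label{eq:lp}
0\le a(t)\le g(t)\quad\text{and}\quad0\le\beta(t)\le g(t)\qquad\text{for all }t\in[\delta,1).
\end{equation}
Note that $\delta$, $\eta$ and $\eta/\delta$ all tend to $0$ as $R\to\infty$.

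\subsection{The Dual Solution}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\tau_0=e^{-1/2}$ and $\tau_1=(1+2\tau_0)/4$, so that $1/2<\tau_1<\tau_0$. Define
\[
\varphi(t)=\begin{cases}
2\tau_1^2&\text{if }t\le\tau_1,\\
t\,(1+2\tau_0-2t)&\text{if }\tau_1\le t\le\tau_0,\\
t-t^2+2t^2\ln(1/t)&\text{if }\tau_0\le t\le1.
\end{cases}
\]
This function is continuous and $\varphi(1)=0$. Writing $z^+=\max\{z,0\}$, we claim that
\begin{equation}\label{eq:ode}
-\varphi'(t)=\Bigl(1-\frac{\varphi(t)}t\Bigr)^++\Bigl(2t-\frac{\varphi(t)}t\Bigr)^+.
\end{equation}
On the first piece, $\varphi/t\ge2\tau_1\ge\max\{1,2t\}$, so both sides are $0$. On the second piece, $1\le\varphi/t\le2t$, and both sides equal $4t-1-2\tau_0$. On the third piece, $\varphi/t\le1\le2t$, and both sides equal $4t-1-4t\ln(1/t)$.

The function $g$ is absolutely continuous, with $g'=-(a+\beta)/t$ almost everywhere. By \eqref{eq:lp} and \eqref{eq:ode}, for almost every $t\in[\delta,1]$,
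\[
a+2b+(\varphi g)'=a\Bigl(1-\frac\varphi t\Bigr)+\beta\Bigl(2t-\frac\varphi t\Bigr)+\varphi'g\le0.
\]
For large $R$ we have $\delta<\tau_1$, so integrating gives
\[
\int_\delta^1(a+2b)\,dt\le\varphi(\delta)\,g(\delta)=2\tau_1^2(1+\eta).
\]
By Lemma~\ref{lem:success}, the left-hand side is at least $3/\rho-8/R-3\delta$. Letting $R\to\infty$, we obtain $\rho\ge3/(2\tau_1^2)=24/(1+2e^{-1/2})^2$.
\end{proof}

\section{Application to Posted Prices}\label{sec:posted}

A general mechanism can be more reluctant to select sources than followers. A posted price cannot, since any price that is low enough for a follower is also low enough for the next source. This gives a stronger bound from the same instances.

\begin{lemma}\label{lem:posted}
For a posted-price mechanism, $b(t)\le t\,a(t)+2/R$ for every $t$.
\end{lemma}
\begin{proof}
For $0\le m\le R$, let $P_m(t)$ be the probability, in $I_m$, that the process is running at time $t$ and that an agent arriving at time $t$ would face a price below $C_{m+1}$. We treat the price as infinite if her position is occupied. The current value of source $m$ is at least $C_m$, so $a_m(t)\ge P_{m-1}(t)$.

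The value of the top follower of $I_m$ is below $C_{m+1}$, so she is selected only at a price below $C_{m+1}$. Consider the event that defines $P_m(t)$. The part of this event in which source $m$ arrives after $t$ has probability at least $(1-t)P_{m-1}(t)$, because $C_m<C_{m+1}$. Removing the top follower changes probabilities by at most $1/R$, as in Lemma~\ref{lem:caps}. Hence
\[
b_m(t)\le P_m(t)-(1-t)P_{m-1}(t)+\frac1R.
\]
Averaging over $m$ gives $b(t)\le\frac tR\sum_{m=1}^RP_{m-1}(t)+\frac2R\le t\,a(t)+\frac2R$.
\end{proof}

\begin{theorem}
If a posted-price mechanism is $\rho$-competitive for separable valuations, then $\rho\ge2e$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:posted}, $a\ge\beta-\eta$ on $[\delta,1)$, so $g'\le-(2\beta-\eta)/t$ almost everywhere. Let $\psi(t)=1/(2e)$ for $t\le e^{-1/2}$, and let $\psi(t)=t^2\ln(1/t)$ for $t\ge e^{-1/2}$. This function is continuous and satisfies $0\le\psi\le1$, $\psi(1)=0$ and $-\psi'=(t-2\psi/t)^+$. Using \eqref{eq:lp}, we get
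\[
b+(\psi g)'\le\beta\Bigl(t-\frac{2\psi}t\Bigr)+\psi'g+\frac{\eta\psi}t\le\frac\eta\delta.
\]
Integrating over $[\delta,1]$ and applying Lemma~\ref{lem:success}, we have for large $R$
\[
\frac1\rho-\frac3R-\delta\le\int_\delta^1b\,dt\le\frac{1+\eta}{2e}+\frac\eta\delta.
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{corollary}
For SOS valuations, the best ratio of a truthful mechanism is strictly larger than the best ratio of an online algorithm, and lies between $4.9$ and $56/9$. The best ratio of a posted-price mechanism lies between $2e$ and $56/9$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AT21} A.~Amer and I.~Talgam-Cohen. Auctions with interdependence and SOS: Improved approximation. arXiv:2107.08806, 2021.

\bibitem{BJS14} N.~Buchbinder, K.~Jain, and M.~Singh. Secretary problems via linear programming. \emph{Mathematics of Operations Research}, 39(1), 2014.

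\bibitem{EFFGK19} A.~Eden, M.~Feldman, A.~Fiat, K.~Goldner, and A.~R. Karlin. Combinatorial auctions with interdependent valuations: SOS to the rescue. In \emph{EC}, 2019. arXiv:1903.08384.

\bibitem{EFGMM23} A.~Eden, M.~Feldman, K.~Goldner, S.~Mauras, and D.~Mohan. Constant approximation for private interdependent valuations. In \emph{FOCS}, 2023. arXiv:2310.00958.

\bibitem{EFMM24} A.~Eden, M.~Feldman, S.~Mauras, and D.~Mohan. Private interdependent valuations: New bounds for single-item auctions and matroids. In \emph{EC}, 2024. arXiv:2402.12017.

\bibitem{EGZ22} A.~Eden, K.~Goldner, and S.~Zheng. Private interdependent valuations. In \emph{SODA}, 2022. arXiv:2111.01851.

\bibitem{Fel26} M.~Feldman. (Almost) tight welfare guarantees for auctions with interdependent values. arXiv:2612.01633, 2026.

\bibitem{FMMR25} M.~Feldman, S.~Mauras, D.~Mohan, and R.~Reiffenh\"auser. Online combinatorial allocation with interdependent values. arXiv:2507.23500, 2025.

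\bibitem{KRTV13} T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. In \emph{ESA}, 2013.

\bibitem{LSZ22} P.~Lu, E.~Sun, and C.~Zhou. Better approximation for interdependent SOS valuations. arXiv:2210.06507, 2022.

\bibitem{MMR24} S.~Mauras, D.~Mohan, and R.~Reiffenh\"auser. Optimal stopping with interdependent values. In \emph{EC}, 2024.

\bibitem{MW82} P.~R. Milgrom and R.~J. Weber. A theory of auctions and competitive bidding. \emph{Econometrica}, 50(5), 1982.

\bibitem{RT16} T.~Roughgarden and I.~Talgam-Cohen. Optimal and robust mechanism design with interdependent values. \emph{ACM Transactions on Economics and Computation}, 4(3), 2016.

\end{thebibliography}

\end{document}
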